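\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,euscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\CO}{{\mathbb{C}}}
\newcommand{\HH}{{\EuScript{H}}}
\newcommand{\JJ}{{\EuScript{J}}}
\newcommand{\KK}{{\EuScript{K}}}
\newcommand{\LL}{{\EuScript{L}}}
\newcommand{\VV}{{\EuScript{V}}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\F}{{\mathsf{F}}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\hf}{\tfrac12}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\em Proof:} }

\begin{document}
\title{Pure spinors and projective flatness\\ in the quantisation of fermions}
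\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Wu's theorem that the quantum Hilbert spaces of a
linear fermionic system form a projectively flat bundle over the space of
polarisations, and that the bundle becomes flat after metaplectic correction.
We write the pre-quantum Hilbert space as $S\otimes S$, where $S$ is the
space of spinors.
The quantum Hilbert space and the canonical line are then the subspaces
$\LL\otimes S$ and $\LL\otimes\LL$, where $\LL$ is a line of pure spinors.
This gives projective flatness, the value of the curvature, the half-form
bundle and a trivialisation of the corrected bundle all at once.
We then obtain the parallel transport along a geodesic from the inner product
of two pure spinors.

\medskip\noindent
Keywords: geometric quantisation, projectively flat bundles, pure spinors\\
MSC(2020): Primary 53D50; Secondary 15A66, 32M15
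\end{abstract}

\section{Introduction}\label{intro}

Geometric quantisation uses a polarisation, which is not part of the
classical system, and one would like the quantum states not to depend on it.
For linear complex polarisations of a symplectic vector space, this is made
precise by a projectively flat connection on the bundle of Hilbert spaces
\cite{ADPW}.
Half-forms remove its curvature, and its parallel transport along geodesics
is known explicitly \cite{W92,KW}.

For fermions, the phase space is a Euclidean space $(V,g)$ of dimension $2n$.
Pre-quantisation is due to Kostant \cite{Ko} and quantisation to Woodhouse
\cite{W81}.
Wu \cite[Theorem~3.2]{Wu10} proved that the resulting bundle $\HH$ of Hilbert
spaces is projectively flat, that its curvature is half that of the bundle
$\KK$ of canonical lines, and that $\HH\otimes\sqrt{\KK^{-1}}$ is flat.
His proof solves the equation of infinitesimal parallel transport,
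differentiates the operator-valued connection form so obtained, and deduces
the existence of $\sqrt{\KK^{-1}}$ from the holonomy.
The same calculation is used in the later treatment \cite[\S5]{Wu19}.
He also found the parallel transport along geodesics
\cite[Theorem~3.3]{Wu10}, by putting the geodesic in a normal form, reducing
to $n=2$ and solving a differential equation.

Our purpose is to replace these calculations by one observation.
The pre-quantum space $\HH_0$ is an exterior algebra, so it contains the
canonical line $\KK_J$ of a polarisation $J$ as well as the quantum space
$\HH_J$.
It carries two commuting Clifford actions.
The space $\HH_J$ is the kernel of the annihilation operators of the first,
and $\KK_J$ is the kernel of those of both.
Hence a single unitary map, independent of $J$, gives
\[ \HH_0=S\otimes S,\qquad \HH_J=\LL_J\otimes S,\qquad
   \KK_J=\LL_J\otimes\LL_J \]
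for a line $\LL_J$ in the spinor space $S$.
The connections on $\HH$ and $\KK$ are both given by orthogonal projection
in $\HH_0$, and the theorem can be read off.

The algebra involved is classical.
The representations of the anti-commutation relations were classified by
Jordan and Wigner \cite{JW}, and the identification of the exterior algebra
with $S\otimes S$ goes back to Brauer and Weyl \cite{BW}.
That the square of a pure spinor is the volume element of its isotropic
subspace is a result of Cartan and Chevalley \cite[III.3.2]{Ch} (see also
\cite[Proposition~2.22]{Gu}).
It underlies the Pfaffian line bundle \cite[Chapter~12]{PS} and the
construction of spin modules from ideals of the Clifford algebra and square
roots of determinants \cite[Example~2.11]{KR}.
The bosonic pre-quantum space has a similar tensor decomposition, familiar
from Landau levels (see for example \cite{Fa}).
Closest to our setting, Wu observed that the vacua of fermionic oscillators
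form the line bundle $\sqrt{\KK^{-1}}$, with curvature opposite to that of
$\HH$ (\cite{Wu11}; see \cite[\S2.1]{Wu20}).
Our contribution is to locate $\HH$ and $\KK$, with their connections, in
the same tensor product and to derive Wu's theorems from this.
We prove all the facts about spinors that we use.

The paper is arranged as follows.
In \S\ref{pre}, we set up the quantisation and factorise $\HH_0$.
In \S\ref{flat}, we deduce projective flatness and the flatness of the
corrected bundle, which completes the proof of the main theorem.
In \S\ref{par}, we find the parallel transport along geodesics.
\S\ref{con} compares the argument with the bosonic case.
The Appendix contains a lemma on geodesics, needed only in \S\ref{par}.

\section{Quantisation of fermionic systems}\label{ferm}

\subsection{The pre-quantum and quantum Hilbert spaces}\label{pre}

We use the definitions of \cite{Wu10}.
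Let $(V,g)$ be an oriented Euclidean space of dimension $2n$.
Extend $g$ bilinearly to $V^\CO$ and put $\nu(x)=g(x,\cdot)$.
Hermitian products are conjugate linear in the first variable; that of
$V^\CO$ is $g(\bar x,y)$.
The polarisations are the orthogonal complex structures $J$ on $V$ that
induce the given orientation.
They form the connected and simply connected manifold
$\JJ_g\cong\SO(2n)/\U(n)$.
The eigenspaces $V_J^{1,0}$, $V_J^{0,1}$ of $J$ for $\pm\sqrt{-1}$ are
isotropic for $g$ and orthogonal for the Hermitian product.
We identify $(V_J^{1,0})^*$ with $\nu(V_J^{0,1})$, the space of linear forms
vanishing on $V_J^{0,1}$.

The pre-quantum Hilbert space is $\HH_0=\ext^\bullet(V^\CO)^*$.
Forms of different degrees are orthogonal, and on $p$-forms the Hermitian
product is $2^{p-n}$ times the one induced by $g$.
(In \cite{Wu10}, this product is written as a Berezin integral.)
For $x\in V^\CO$, let $\iota_x$ be the contraction and let
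$m_x=\hf\nu(x)\wedge\,\cdot\,$.
Then
\begin{equation}\label{basic}
\iota_x^*=m_{\bar x},\qquad \{\iota_x,m_y\}=\hf g(x,y),\qquad
\{\iota_x,\iota_y\}=\{m_x,m_y\}=0.
\end{equation}
The covariant derivative is $\nabla_x=\iota_x-m_x$.
The quantum Hilbert space and the canonical line of $J$ are the following
subspaces of $\HH_0$:
\[ \HH_J=\{\psi\in\HH_0\mid\nabla_x\psi=0\text{ for all }x\in V_J^{0,1}\},
   \qquad \KK_J=\ext^n(V_J^{1,0})^*. \]

By a {\em module} we mean a finite-dimensional Hilbert space $E$ with a
linear map $c\colon V^\CO\to\End(E)$ such that
\[ c(x)^*=-c(\bar x),\qquad \{c(x),c(y)\}=-g(x,y). \]
We write $E_J$ for the common kernel of the $c(x)$, $x\in V_J^{0,1}$.
By \eqref{basic}, $(\HH_0,\nabla)$ is a module.
Another is the spinor space $S=\ext^\bullet V_{J_*}^{1,0}$ of a base point
$J_*\in\JJ_g$, fixed from now on.
There $c(x)=x\wedge\,\cdot\,$ and $c(\bar x)=-c(x)^*$ for
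$x\in V_{J_*}^{1,0}$.
The next lemma is the usual Fock space construction.

\begin{lem}\label{fock}
Let $E$ be a module. Then\\
1. $\dim E=2^n\dim E_J$ for every $J\in\JJ_g$;\\
2. there is a unitary map $E\cong S\otimes E_{J_*}$ under which $c(x)$
becomes $c(x)\otimes1$, and any operator $T$ commuting with all $c(x)$
becomes $1\otimes T|_{E_{J_*}}$.
\end{lem}

\pf
Take a unitary basis $\{e_i\}$ of $V_J^{1,0}$ and put $a_i=-c(\bar e_i)$.
Then $a_i^*=c(e_i)$, $\{a_i,a_j\}=0$ and $\{a_i,a_j^*\}=\delta_{ij}$.
So the $a_i^*a_i$ are commuting orthogonal projections, and $E$ is the
orthogonal sum of the subspaces $E^I$, $I\subset\{1,\dots,n\}$, on which
$a_i^*a_i$ is $1$ for $i\in I$ and $0$ for $i\notin I$.
We have $E^\emptyset=E_J$.
For $i\notin I$, the map $a_i^*\colon E^I\to E^{I\cup\{i\}}$ is unitary with
inverse $a_i$.
Therefore
\[ \ext^\bullet V_J^{1,0}\otimes E_J\to E,\qquad
   (e_{i_1}\wedge\cdots\wedge e_{i_k})\otimes\psi\mapsto
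   a_{i_1}^*\cdots a_{i_k}^*\psi \]
is unitary, which proves part~1.
This map intertwines $e_i\wedge\,\cdot\,$ with $a_i^*$, hence also their
adjoints.
The operator $T$ preserves $E_J$ and commutes with each $a_i^*$.
Taking $J=J_*$ gives part~2.
\qed

In particular, $\LL_J:=S_J$ is a line for every $J$; its non-zero elements
are the pure spinors of $J$.
Being kernels of constant dimension of a smooth family of linear maps, these
lines form a smooth sub-bundle $\LL$ of $\JJ_g\times S$.

\begin{prop}\label{factor}
There is a unitary map $\HH_0\cong S\otimes S$ under which, for all
$J\in\JJ_g$,
\[ \HH_J=\LL_J\otimes S,\qquad \KK_J=\LL_J\otimes\LL_J. \]
\end{prop}

\pf
Let $\tau$ be $(-1)^p$ on $p$-forms and put $\nabla'_x=\tau(\iota_x+m_x)$.
By \eqref{basic},
\[ \{\iota_x+m_x,\iota_y+m_y\}=g(x,y),\qquad
   \{\iota_x-m_x,\iota_y+m_y\}=0. \]
As $\tau$ is a self-adjoint involution anti-commuting with $\iota_x$ and
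$m_x$, it follows that $\nabla'$ is a second module structure on $\HH_0$ and
that it commutes with $\nabla$.
By Lemma~\ref{fock}, $\HH_0\cong S\otimes F$ with $\dim F=2^n$, where
$\nabla$ acts on $S$ and $\nabla'$ makes $F$ a module.
By the same lemma, $F\cong S$.
Thus $\HH_0\cong S\otimes S$ with
\[ \nabla_x=c(x)\otimes1,\qquad \nabla'_x=1\otimes c(x). \]
This gives $\HH_J=\LL_J\otimes S$.
It also shows that $\LL_J\otimes\LL_J$ is the common kernel of all $\nabla_x$
and $\nabla'_x$, or equivalently of all $\iota_x$ and $m_x$, with
$x\in V_J^{0,1}$.
A form is killed by these $\iota_x$ exactly when it lies in
$\ext^\bullet(V_J^{1,0})^*$.
Such a form is killed by these $m_x$ exactly when it has degree $n$, since
$\nu(x)$ runs through $(V_J^{1,0})^*$.
So the common kernel is $\KK_J$.
\qed

\subsection{Projective flatness and the metaplectic correction}\label{flat}

A sub-bundle of a product bundle of Hilbert spaces inherits a unitary
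connection by orthogonal projection.
A section along a path is parallel for it when its derivative is orthogonal
to the fibre.
This defines the connections on $\HH\subset\JJ_g\times\HH_0$, on $\LL$, and
on the bundle $\VV\subset\JJ_g\times V^\CO$ with fibres $V_J^{1,0}$.
The curvature of $\VV$ is $P\,dP\wedge dP\,P$, where $P=\hf(1-\ii J)$.
The connection on $\KK=(\det\VV)^*$ is the one induced from $\VV$.
The K\"ahler form $\sigma_g$ of $\JJ_g$ is defined in \cite[\S A.1--2]{Wu10}
by its curvature:
\begin{equation}\label{sigma}
\sigma_g/\ii=\F^\KK=-\tr(P\,dP\wedge dP\,P).
\end{equation}

The connection on $\KK$ is also the one it inherits from $\JJ_g\times\HH_0$.
Indeed, let $\{e_i\}$ be a parallel unitary frame of $\VV$ along a path, so
that $\dot e_i\in V_J^{0,1}$.
The dual frame gives the parallel section
\begin{equation}\label{kappa}
\kappa=\nu(\bar e_1)\wedge\cdots\wedge\nu(\bar e_n)
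\end{equation}
of $\KK$.
Its derivative is a form of type $(n-1,1)$, and so is orthogonal to $\KK_J$.

Now let $\ell$ be a parallel section of $\LL$ along any path, and let
$s\in S$ be constant.
Since $\dot\ell\perp\LL_J$, we have
\[ \dot\ell\otimes s\;\perp\;\LL_J\otimes S,\qquad
   \dot\ell\otimes\ell+\ell\otimes\dot\ell\;\perp\;\LL_J\otimes\LL_J. \]
By Proposition~\ref{factor}, $\ell\otimes s$ is parallel in $\HH$ and
$\ell\otimes\ell$ is parallel in $\KK$.
Therefore
\begin{equation}\label{main}
\HH\cong\LL\otimes S,\qquad \KK\cong\LL\otimes\LL
\end{equation}
as Hermitian bundles with connections, $S$ having the trivial connection.
Consequently
\[ \F^\HH=\F^\LL\,\id_\HH=\hf\F^\KK\,\id_\HH. \]
Moreover, $\sqrt{\KK^{-1}}:=\LL^*$ is a square root of $\KK^{-1}$, and the
metaplectically corrected bundle is
\[ \hat\HH=\HH\otimes\sqrt{\KK^{-1}}\cong(\LL\otimes\LL^*)\otimes S
   \cong\JJ_g\times S \]
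with the trivial connection.

No choice of square root is involved.
If $N$ is another one, with the connection induced from $\KK^{-1}$, then
$N\otimes\LL$ is flat because its square is trivial with the trivial
connection.
As $\JJ_g$ is simply connected, $N\otimes\LL$ has a parallel section with
square $1$, and this identifies $N$ with $\LL^*$.
Together with \eqref{sigma}, we have proved

\begin{thm}\label{thm-flat} {\rm (\cite[Theorem~3.2]{Wu10})}
Let $(V,g)$ be an oriented Euclidean space of even dimension.\\
1. The connection on $\HH\to\JJ_g$ is projectively flat, and
$\F^\HH=\dfrac{\sigma_g}{2\ii}\,\id_\HH$.\\
2. The line bundle $\KK^{-1}$ has a square root, unique up to isomorphism,
and $\hat\HH=\HH\otimes\sqrt{\KK^{-1}}$ is flat.
In fact, $\hat\HH$ is the product bundle $\JJ_g\times S$ with the trivial
connection.
\end{thm}

\subsection{Geodesics and the Bogoliubov transformation}\label{par}

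We write $\UU^\HH$, $\UU^{\sqrt{\KK^{-1}}}$ and $\UU^{\hat\HH}$ for the
parallel transports along a given path from $J_0$ to $J_1$, and
$\PP\colon\HH_{J_0}\to\HH_{J_1}$ for the orthogonal projection in $\HH_0$.

We also need the pairing of half-forms at different points.
For $\mu\in\KK_J^{-1}$ and $\mu'\in\KK_{J'}^{-1}$, let $\bra\mu',\mu\ket$ be
their Hermitian product in $\ext^nV^\CO$.
This equals the pairing used in \cite{Wu10}, namely $\bar\mu'\wedge\mu$
divided by the volume element that gives the Hermitian product when $J=J'$.
(Both expressions depend only on the projection of $\mu$ to
$\KK_{J'}^{-1}$.)
For a unit vector $\ell\in\LL_J$, let $\ell^*=\bra\ell,\cdot\ket\in\LL_J^*$.
We pair half-forms by the Hermitian product of $S^*$, that is,
\[ \bra\ell'^*,\ell^*\ket=\bra\ell,\ell'\ket. \]
Suppose $\kappa=\ell\otimes\ell$ and $\kappa'=\ell'\otimes\ell'$ are dual to
$\mu$ and $\mu'$.
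Writing them in the form \eqref{kappa}, we get
\begin{equation}\label{square}
\bra\ell'^*,\ell^*\ket^2=\bra\kappa,\kappa'\ket
=\det\big(g(e_i,\bar e'_j)\big)=\bra\mu',\mu\ket.
\end{equation}
So our pairing is a continuous square root of the one on $\KK^{-1}$, and it
extends the inner product on the fibres.
It therefore agrees with the pairing that \cite{Wu10} obtains by
continuation along a geodesic.

\begin{thm}\label{thm-bog} {\rm (cf.~\cite[Theorem~3.3]{Wu10})}
Let $\{J_t\}_{0\le t\le1}$ be a geodesic of constant speed in $\JJ_g$ that
does not meet the cut locus of $J_0$.
Then $D=\det\frac{J_0+J_1}{2}$ is positive, and along this geodesic\\
1. $\UU^\HH=D^{-1/4}\,\PP$, the Bogoliubov transformation;\\
2. $\UU^{\sqrt{\KK^{-1}}}$ is the square root, chosen by continuity along
the geodesic, of
$\det\big(J_{1/2}/\ii\big|_{V_{J_0}^{1,0}}\big)\colon
\KK_{J_0}^{-1}\to\KK_{J_1}^{-1}$, and
\[ \bra\,\UU^{\sqrt{\KK^{-1}}}\lambda',\lambda\ket
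   =D^{1/4}\bra\lambda',\lambda\ket,\qquad
   \lambda,\lambda'\in\sqrt{\KK_{J_0}^{-1}}; \]
3. $\UU^{\hat\HH}=\UU^\HH\otimes\UU^{\sqrt{\KK^{-1}}}$ is the unitary part
of the operator defined by the product pairing.
Precisely, for $\psi_k\in\HH_{J_k}$ and $\lambda_k\in\sqrt{\KK_{J_k}^{-1}}$
$(k=0,1)$,
\[ \bra\psi_1,\psi_0\ket\bra\lambda_1,\lambda_0\ket
   =D^{1/2}\,\bra\psi_1\otimes\lambda_1,\,
    \UU^{\hat\HH}(\psi_0\otimes\lambda_0)\ket. \]
\end{thm}

\pf
Let $\ell_t$ be a parallel unit section of $\LL$ along the geodesic and put
$f(t)=\bra\ell_t,\ell_0\ket$.
By \eqref{main}, $\mu_t=\ell_t^*\otimes\ell_t^*$ is a parallel unit section
of $\KK^{-1}$.
By \eqref{square} and Lemma~\ref{geod},
\[ \overline{f(t)}^{\,4}=\bra\mu_t,\mu_0\ket^2=\det\tfrac{J_0+J_t}{2}>0,
   \qquad 0\le t\le1. \]
Since $f$ is continuous and $f(0)=1$, it stays positive, and
$f(1)=D^{1/4}$.\\
1. For $s\in S$, we have $\UU^\HH(\ell_0\otimes s)=\ell_1\otimes s$ and
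$\PP(\ell_0\otimes s)=f(1)\,\ell_1\otimes s$.\\
2. The parallel transport sends $\ell_0^*$ to $\ell_1^*$.
Its square is the parallel transport in $\det\VV$, given by
Lemma~\ref{geod}.1.
The formula follows from $\bra\ell_1^*,\ell_0^*\ket=D^{1/4}$.\\
3. We may take $\psi_k=\ell_k\otimes s_k$ and $\lambda_k=\ell_k^*$.
Both sides are then $D^{1/2}\bra s_1,s_0\ket$.
\qed

In \cite{Wu10}, part~3 says that $\UU^{\hat\HH}$ corresponds to the product
pairing, and no factor is displayed.
With the above pairing of half-forms, parts~1 and~2 force the positive
factor $D^{1/2}$.
The factor disappears if we pair half-forms instead by the dual of the
pairing on $\LL$, which takes the value $1/\bra\ell_1,\ell_0\ket$ on
$(\ell_1^*,\ell_0^*)$.
The left-hand side in part~3 is then $\bra s_1,s_0\ket$, and the pairing
gives $\UU^{\hat\HH}$ exactly.

\section{Concluding remarks}\label{con}

The two identities in \eqref{main} account for the two features of
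Theorem~\ref{thm-flat}.
The curvature is scalar because only a line in $S$ moves with $J$.
The coefficient is $\hf$ because that line occurs once in $\HH$ and twice in
$\KK$.
In the same way, the fourth root in the Bogoliubov transformation is the
inner product of two unit pure spinors.

The first identity has a bosonic counterpart, with the Heisenberg algebra in
place of the Clifford algebra.
Our proof of the second is particular to fermions, for it uses the fact that
the holomorphic functions of odd variables have a top degree, where they form
the canonical line.
Holomorphic polynomials of even variables have no top degree.
We make no new claim about the bosonic theorems of \cite{ADPW,W92,KW}, which
are recalled in \cite[\S2]{Wu10}.

\appendix
\section{Geodesics in the space of complex structures}\label{A}

The invariant metric of $\JJ_g$ is a positive multiple of $-\tr(dJ\,dJ)$.
We use two textbook facts.
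First, by the description of geodesics in a symmetric space
\cite[Chapter~IV, Theorem~3.3]{He}, the geodesics from $J_0$ are the curves
\[ J_t=e^{tM}J_0e^{-tM}=e^{2tM}J_0, \]
where $M\in\End(V)$ is skew-symmetric and anti-commutes with $J_0$.
The speed is proportional to $(-\tr M^2)^{1/2}$.
Second, if a geodesic $\gamma$ in a complete Riemannian manifold and a
different geodesic of the same length both join $\gamma(0)$ to $\gamma(t)$,
then $\gamma(t')$ is a cut point of $\gamma(0)$ for some $t'\in(0,t]$
\cite[Chapter~13, Proposition~2.2]{dC}.

\begin{lem}\label{geod}
Let $J_t=e^{2tM}J_0$ be a geodesic and let $D_t=\det\frac{J_0+J_t}{2}$.
Then\\
1. the parallel transport in $\VV$ from $J_0$ to $J_t$ is the restriction
of $J_{t/2}/\ii$ to $V_{J_0}^{1,0}$;\\
2. if $\mu_t$ is a parallel unit section of $\KK^{-1}$, then
$\bra\mu_t,\mu_0\ket$ is real and its square is $D_t$;\\
3. if $D_t=0$ for some $t>0$, then $J_{t'}$ is a cut point of $J_0$ for some
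$t'\in(0,t]$.
\end{lem}

\pf
1. For $x\in V_{J_0}^{1,0}$, the vector $e^{tM}x=J_{t/2}\,x/\ii$ lies in
$V_{J_t}^{1,0}$.
Its derivative $e^{tM}Mx$ lies in $V_{J_t}^{0,1}$, since $M$ anti-commutes
with $J_0$.\\
2. Let $C=\cosh tM$.
It is symmetric and commutes with $J_0$, whereas $\sinh tM$ exchanges
$V_{J_0}^{1,0}$ and $V_{J_0}^{0,1}$.
By part~1, for a unitary basis $\{e_i\}$ of $V_{J_0}^{1,0}$,
\[ \bra\mu_t,\mu_0\ket=\det\big(g(e^{tM}\bar e_i,e_j)\big)
   =\det\big(g(\bar e_i,Ce_j)\big)=\det\big(C|_{V_{J_0}^{1,0}}\big). \]
This is real because $C$ is self-adjoint, so its square is the determinant
of $C$ on $V$.
Finally, $\frac{J_0+J_t}{2}=e^{tM}CJ_0$ and $\det e^{tM}=\det J_0=1$, so
$\det C=D_t$.\\
3. The subspace $W=\ker C\subset V$ is non-zero, and both $W$ and $W^\perp$
are invariant under $M$ and $J_0$.
On $W$ we have $e^{2tM}=e^{-2tM}=-1$; in particular, $M|_W\ne0$.
Let $M'$ be $-M$ on $W$ and $M$ on $W^\perp$.
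Then $M'$ is skew-symmetric, anti-commutes with $J_0$, and satisfies
$M'\ne M$, $M'^2=M^2$ and $e^{2tM'}=e^{2tM}$.
So it defines a different geodesic of the same length from $J_0$ to $J_t$.
\qed

\end{document}
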